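\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\bX}{\mathbf X}
\newcommand{\bx}{\mathbf x}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\pto}{\stackrel{p}{\rightarrow}}

\title{Standard errors of particle filters over long time horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Lai estimated the asymptotic variance of a particle filter from the ancestral origins of its $m$ particles, and proved consistency for a fixed horizon $T$. We bound the error of their estimate for finite $m$ and $T$, with no mixing assumption. When the normalized future weights and a kurtosis ratio stay bounded, the estimate is consistent if and only if $T/m\to0$, and its error is $O_p(\sqrt{T/m})$, a rate that cannot be improved. We deduce that tracing the ancestors for about $\log m$ stages gives confidence intervals that are valid uniformly over all horizons. This holds under strong mixing, with coverage error $O(\sqrt{\log m/m})$. It also holds for a class of models on $\mathbb R^d$ with unbounded ergodic observations, exactly when the particle system is tight.
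\end{abstract}

\section{Introduction}

Consider a hidden Markov model whose states $X_1,X_2,\ldots$ have transition densities $p_t(x_t|x_{t-1})$ with respect to a measure $\nu_X$, and in which the observation $Y_t$ has conditional density $g_t(\cdot|X_t)$. Write $\bX_T=(X_1,\ldots,X_T)$. A particle filter with $m$ particles returns an estimate $\hat\psi_T$ of $\psi_T=E[\psi(\bX_T)|Y_1,\ldots,Y_T]$, and for fixed $T$ the law of $\sqrt m(\hat\psi_T-\psi_T)$ tends to $N(0,\sigma_T^2)$. Chan and Lai \cite[Theorem 1]{CL} showed that $\sigma_T^2$ can be estimated from the same run, by grouping the particles according to their first-stage ancestors. They proved consistency for fixed $T$, under a moment condition on the weights in addition to $\sigma_T^2<\infty$.

Lee and Whiteley \cite{LW} gave unbiased versions of this estimate and mean squared errors of order $1/m$ for bounded weights. Du and Guyader \cite{DG} treated adaptive algorithms, and C\'erou, H\'eas and Rousset \cite{CHR} general second-order averages. In these results $T$ is fixed. For large $T$ the particles come to share one ancestor \cite{JMR,KJJS}, and the estimate is then zero. Olsson and Douc \cite{OD} therefore proposed tracing the ancestors for only $\lambda$ stages. They let $m\to\infty$ with $T$ and $\lambda$ fixed, and bounded the bias of the limit uniformly in $T$. The adaptive lag of Mastrototaro and Olsson \cite{MO} and the backward sampling method of \cite{JLP} are also proved consistent for each fixed $T$. To our knowledge, no earlier result controls the error of a single-run variance estimate, or the coverage of the resulting interval, uniformly in $T$ at a given $m$.

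The main results are in Section~2. Theorem~\ref{t1} removes the extra moment condition of \cite{CL}. Theorem~\ref{t2} gives finite-sample bounds for arbitrary proposals and path functionals, including a Berry--Esseen bound for the studentized estimate. Theorem~\ref{t3} shows that the resulting range $T=o(m)$ is exact. Theorems~\ref{t4} and~\ref{t5} cover all horizons at once for the lagged estimate. Section~3 proves the first three theorems by viewing the ancestral sums of \cite{CL} as one vector-valued martingale. Section~4 proves the last two by restarting the filter shortly before $T$, and applies them to additive-noise and stochastic volatility models. Section~5 discusses related work and what remains open.

\section{Standard error estimation over long horizons}

The observations are held fixed, except in Theorem~\ref{t5} and its applications. Let $q_t(x_t|\bx_{t-1})$ be proposal densities, positive wherever $p_t$ is, and let $E_q$ denote expectation for the process they generate. The weight $w_t(\bx_t)$ is a constant multiple of $p_t(x_t|x_{t-1})g_t(Y_t|x_t)/q_t(x_t|\bx_{t-1})$ and is assumed positive. The constants do not affect the algorithm, and we choose them so that $E_q[w_1\cdots w_t]=1$ for every $t$.

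\subsection{Tracing the ancestors to the first stage}

Let $m\ge2$. The first generation $\bX_1^1,\ldots,\bX_1^m$ is i.i.d.\ from $q_1$. Each member of generation $t+1$ independently picks a parent $\bX_t^i$ with probability proportional to $w_t(\bX_t^i)$, and extends it by a draw from $q_{t+1}$. Let $A_{s,t}^i$ be the index of the stage-$s$ ancestor of $\bX_t^i$, with $A^i_{t,t}=i$. Put $\bar w_t=m^{-1}\sum_iw_t(\bX_t^i)$ and
\[
\hat\psi_T=\frac1m\sum_{i=1}^m\frac{w_T(\bX_T^i)}{\bar w_T}\psi(\bX_T^i),\qquad
\hat\sigma_{s,T}^2=\frac1m\sum_{j=1}^m\bigg(\sum_{i:A_{s,T}^i=j}\frac{w_T(\bX_T^i)}{\bar w_T}\big[\psi(\bX_T^i)-\hat\psi_T\big]\bigg)^2 .
\]
The Chan--Lai estimate is $\hat\sigma_T^2=\hat\sigma_{1,T}^2$. Let $W_T=\sqrt m(\hat\psi_T-\psi_T)/\hat\sigma_T$, with $W_T=\infty$ if $\hat\sigma_T=0$.

It is convenient to append a stage $T+1$ whose new coordinate is constant. For $s\le t\le T+1$ define
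\[
Q_{s,t}F(\bx_s)=E_q\big[w_s\cdots w_{t-1}F(\bX_t)\,\big|\,\bX_s=\bx_s\big],\qquad
\mu_t(F)=E_q\big[w_1\cdots w_{t-1}F(\bX_t)\big].
\]
Each $\mu_t$ is a probability measure, and $\mu_sQ_{s,t}=\mu_t$. Let
\begin{equation}\label{var}
f_t=Q_{t,T}\big[w_T(\psi-\psi_T)\big],\qquad \sigma_{s,T}^2=\sum_{t=s}^T\mu_t(f_t^2),\qquad\sigma_T^2=\sigma_{1,T}^2 .
\end{equation}
Then $\mu_t(f_t)=0$. The $f_t$ of \cite{CL} is ours multiplied by $w_1\cdots w_{t-1}$, and their variance formula telescopes to $\sigma_T^2$. Their consistency theorem assumes $E_q\prod_{t\le T}(w_t+w_t^2)<\infty$. This is not needed.

\begin{theorem}\label{t1}
If $T$ is fixed and $\sigma_T^2<\infty$, then $\hat\sigma_T^2\pto\sigma_T^2$ as $m\to\infty$.
\end{theorem}

To let $T$ grow, put $h_{t,u}=Q_{t,u}1$ and
\begin{equation}\label{par}
B_t=\max_{t\le u\le T+1}\|h_{t,u}\|_\infty,\quad v=\sum_{t=1}^TB_t,\quad
K=\sum_{t=1}^T\mu_t(f_t^4)^{1/2},\quad \kappa=\frac K{\sigma_T^2},\quad\delta=\sqrt{\frac vm}.
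\end{equation}
Note that $B_t\ge1$ and $\kappa\ge1$. When $q_t=p_t$, the function $h_{t,u}$ is the likelihood of $Y_t,\ldots,Y_{u-1}$ given $X_t$, divided by their predictive likelihood. A bound on $B_t$ does not require the chain to mix. We write $d(\xi)=\sup_x|P(\xi\le x)-\Phi(x)|$, where $\Phi$ is the standard normal distribution function.

\begin{theorem}\label{t2}
Suppose that $\sigma_T^2>0$ and $v,K<\infty$. There is an absolute constant $C$ such that the following hold for all $m$ and $T$.
\begin{enumerate}
\item[(i)] For $1\le s\le T$, $\;E\min\{1,|\hat\sigma_{s,T}^2-\sigma_{s,T}^2|/K\}\le C\delta$. In particular,
\begin{equation}\label{main}
E\min\big\{1,|\hat\sigma_T^2/\sigma_T^2-1|\big\}\le C\kappa\sqrt{v/m}.
\end{equation}
\item[(ii)] $d\big(\sqrt m(\hat\psi_T-\psi_T)/\sigma_T\big)+d(W_T)\le C(\kappa\delta)^{1/4}$.
\item[(iii)] If $\sum_t\|f_t\|_\infty^2\le\kappa_*\mu_T(f_T^2)$, then $d(W_T)\le C_*\sqrt{v/m}$, where $C_*$ depends only on $\kappa_*$.
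\end{enumerate}
\end{theorem}

Example~\ref{e1} in Section~3.4 attains (\ref{main}) up to a constant factor, for all $m$ and $T$. The next result applies to every model with bounded $B_t$.

\begin{theorem}\label{t3}
For $B\ge1$ and $\tau>0$ there exist $c>0$ and $m_0$ with the following property. If $\max_tB_t\le B$, $m\ge m_0$ and $T\ge\tau m$, then with probability at least $c$ all particles at stage $T$ have the same first-stage ancestor, so that $\hat\sigma_T^2=0$.
\end{theorem}

Theorems~\ref{t2} and~\ref{t3} together give the exact range of the Chan--Lai theorem.

\begin{corollary}\label{c1}
Let the model, $\psi$ and $T$ depend on $m$, with $\max_tB_t$ and $\kappa$ bounded. Then
\[
T/m\to0\quad\Longleftrightarrow\quad\hat\sigma_T^2/\sigma_T^2\pto1\quad\Longleftrightarrow\quad W_T\Rightarrow N(0,1).
\]
\end{corollary}

\subsection{Extension to all horizons}

Now let $p_t(x'|x)=p(x,x')$ for $t\ge2$, $g_t=g$, $q_t=p_t$ and $\psi=\psi(x_T)$. Put $\ell_t(x)=g(Y_t|x)/\sup_{x'}g(Y_t|x')$. The lag-$\lambda$ estimate of \cite{OD} and its studentized statistic are
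\[
\hat\sigma_T^2[\lambda]=\hat\sigma^2_{(T-\lambda)\vee1,T},\qquad W_T[\lambda]=\sqrt m(\hat\psi_T-\psi_T)/\hat\sigma_T[\lambda].
\]
We call the lags $\lambda_m$ \emph{uniformly valid} if, for every $\varepsilon>0$, as $m\to\infty$,
\begin{equation}\label{valid}
\sup_{T\ge2}P\big(|\hat\sigma_T^2[\lambda_m]/\sigma_T^2-1|>\varepsilon\big)\to0,\qquad
\sup_{T\ge2}E\,d\big(W_T[\lambda_m]\big)\to0 .
\end{equation}
When the data are random, $d$ is computed conditionally on them. We first assume strong mixing.
\begin{enumerate}
\item[(M)] For some $c>0$, $c\le p(x,x')\le c^{-1}$ and $\ell_t(x)\ge c$ for all $t,x,x'$. The function $\psi$ is bounded and not $\nu_X$-a.e.\ constant.
\end{enumerate}

\begin{theorem}\label{t4}
Under {\rm(M)} there exist $C<\infty$ and $\rho<1$ such that, for all $m\ge2$ and $\lambda\ge1$,
\begin{align}
\sup_{T\ge2}E\min\big\{1,|\hat\sigma_T^2[\lambda]/\sigma_T^2-1|\big\}&\le C\big(\rho^\lambda+\sqrt{\lambda/m}\big),\label{m1}\\
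\sup_{T\ge2}d\big(W_T[\lambda]\big)&\le C\sqrt{\lambda/m}\qquad\text{if }\lambda\ge C\log m.\label{m2}
\end{align}
Lags $\lambda_m\to\infty$ are uniformly valid if and only if $\lambda_m/m\to0$.
\end{theorem}

Condition (M) fails for most models on $\mathbb R^d$. For these we use conditions of the kind found in \cite{DMO,OD}. The data need not come from the model.
\begin{enumerate}
\item[(C1)] The state space is $\mathbb R^d$ with Lebesgue measure, and $p$ is bounded, continuous and positive.
\item[(C2)] $(Y_t)_{t\in\mathbb Z}$ is stationary and ergodic. Almost surely $g(Y_t|\cdot)$ is continuous, positive and vanishes at infinity. For every ball $D$, $E\log(1/\inf_D\ell_1)<\infty$.
\item[(C3)] $\psi$ is not a.e.\ constant, and $\|\ell_1\psi\|_\infty<\infty$ almost surely.
\end{enumerate}
Let $\hat\pi_t$ give mass $w_t(\bX^i_t)/(m\bar w_t)$ to the last coordinate of $\bX_t^i$. The particle system is \emph{tight} if
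\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{m\to\infty}\ \sup_{t\ge1}P\big(\hat\pi_t\{|x|\le R\}<1/2\big)=0 .
\end{equation}

\begin{theorem}\label{t5}
Assume {\rm(C1)} and {\rm(C2)}, and let $\lambda_m\to\infty$ with $\lambda_m=O(\log m)$. The lags $\lambda_m$ are uniformly valid for every $\psi$ satisfying {\rm(C3)} if and only if (\ref{tight}) holds. In that case, if $\lambda_m\ge C\log m$ for a suitable constant $C$, then $\varepsilon$ in (\ref{valid}) can be replaced by $m^{-a}$ for any $a<1/2$.
\end{theorem}

Thus the choice $\lambda_m=\lceil\log m\rceil$ is uniformly valid without knowledge of the mixing rate. Section~4.3 verifies (\ref{tight}) for two standard models and shows that it does not follow from (C1) and (C2).

\section{Martingales and proofs of Theorems \ref{t1}--\ref{t3}}

Throughout, $|\cdot|$ is the Euclidean norm, $\|\cdot\|_r$ is the $L^r$ norm of a random variable, and $\theta=1-1/m$. The constants $C$ and $c$ may change from line to line.

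\subsection{Martingale representations and proof of Theorem \ref{t1}}

Let $\F_t$ be generated by the first $t$ generations and their choices of parents, with $\F_0$ trivial. Given $\F_{t-1}$, the members of generation $t$, each taken with its parent's index, are i.i.d. Put $Z_t=\bar w_1\cdots\bar w_{t-1}$, which is $\F_{t-1}$-measurable, and $Z=Z_{T+1}$. Fix $s$ and define
\[
\gamma_t(F)=\frac{Z_t}m\sum_{i=1}^mF(\bX_t^i),\qquad
\gamma_t^j(F)=\frac{Z_t}m\sum_{i:A_{s,t}^i=j}F(\bX_t^i)\quad(t\ge s).
\]
We call the descendants of $\bX_s^j$ \emph{family} $j$. The resampling rule gives the familiar identities \cite{CL,DM}
\begin{equation}\label{mart}
E[\gamma_t(F)|\F_{t-1}]=\gamma_{t-1}(Q_{t-1,t}F),\qquad E[\gamma_t^j(F)|\F_{t-1}]=\gamma_{t-1}^j(Q_{t-1,t}F)\quad(t>s),
\end{equation}
with the convention $\gamma_0(Q_{0,t}F)=\mu_t(F)$. Hence $S_t=\sqrt m\,\gamma_t(f_t)$ is a martingale with $S_0=0$, and the vectors $M_t=(\sqrt m\,\gamma_t^j(f_t))_{j\le m}$, $t\ge s$, form a martingale in $\mathbb R^m$. With $S=S_T$ and $\Pi=(\gamma_T^j(w_T))_{j\le m}$, whose coordinates sum to $Z$, we have
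\begin{equation}\label{rep}
\sqrt m(\hat\psi_T-\psi_T)=S/Z,\qquad \hat\sigma_{s,T}=Z^{-1}\big|M_T-S\Pi/Z\big| .
\end{equation}

Write $M_t=\sum_i\zeta_{t,i}$, where $\zeta_{t,i}$ has the single nonzero coordinate $m^{-1/2}Z_tf_t(\bX_t^i)$ in position $A_{s,t}^i$. For $t>s$ these vectors are conditionally i.i.d.\ with mean $M_{t-1}/m$, and their $j$th coordinate has conditional second moment $a_t^j/m$, where
\[
a_t^j=E[Z_t\gamma_t^j(f_t^2)|\F_{t-1}]=Z_t\gamma_{t-1}^j(Q_{t-1,t}f_t^2).
\]
Separating the diagonal terms of $|M_t|^2$ gives $|M_s|^2=Z_s\gamma_s(f_s^2)$ and, for $t>s$,
\begin{equation}\label{rec}
|M_t|^2=\theta|M_{t-1}|^2+Z_t\gamma_t(f_t^2)+R_t,\qquad R_t=\sum_{i\ne k}\langle\zeta_{t,i},\zeta_{t,k}\rangle-\theta|M_{t-1}|^2 .
\end{equation}
Conditionally, $R_t$ is a centered U-statistic. Hoeffding's variance formula yields
\begin{equation}\label{hoef}
E[R_t|\F_{t-1}]=0,\qquad E[R_t^2|\F_{t-1}]\le4\sum_j(M_{t-1}^j)^2a_t^j+2|a_t|^2 .
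\end{equation}
The martingale structure of such off-diagonal sums is also used in \cite{DG,CHR}.

\begin{proof}[Proof of Theorem \ref{t1}]
Take $s=1$. Lemmas 2 and 3 of \cite{CL} state that if $\mu_t(|F|)<\infty$, then
\[
m^{-1}\sum_iF(\bX_t^i)\pto\mu_t(F),\qquad m^{-1}\max_j\sum_{i:A^i_{1,t}=j}|F(\bX_t^i)|\pto0 .
\]
Therefore $Z_t\pto1$, $Z_t\gamma_t(f_t^2)\pto\mu_t(f_t^2)$, $\sum_ja_t^j=O_p(1)$, $\max_ja_t^j\pto0$ and $|\Pi|^2\le Z\max_j\Pi^j\pto0$. The bound in (\ref{hoef}) is at most $(4|M_{t-1}|^2+2\sum_ja_t^j)\max_ja_t^j$. By induction on $t$ in (\ref{rec}), $R_t\pto0$ and $|M_T|^2\pto\sigma_T^2$. The central limit theorem of \cite{CL} needs only $\sigma_T^2<\infty$ and gives $S=O_p(1)$. Now apply (\ref{rep}).
\end{proof}

\subsection{Proof of Theorem \ref{t2}(i) and (ii)}

The following lemma, proved in the Appendix, extends the second-moment bound of C\'erou, Del Moral and Guyader \cite{CDG} to family sums and to arbitrary powers of $Z_t$.

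\begin{lemma}\label{l1}
Suppose $v\le bm$. Let $r\ge0$ be an integer, $F\ge0$ and $t\le u\le T+1$. With $C$ depending only on $b$ and $r$,
\begin{align}
E\gamma_t(h_{t,u})^r\le e^{C\delta^2},\qquad E[Z_t^r\gamma_t(F)]&\le C\mu_t(F),\label{la}\\
E\Big[Z_t^r\sum_j\gamma_t^j(F)^2\Big]&\le C\delta^2\mu_t(F^2)\qquad(t\ge s),\label{lb}\\
E\big[Z_t\gamma_t(F)-\mu_t(F)\big]^2&\le C\delta^2\mu_t(F^2).\label{lc}
\end{align}
\end{lemma}

We may assume $\delta\le1$. Note that $1/m\le T/m\le\delta^2$. Put $k_t=\mu_t(f_t^4)^{1/2}$, so that $K=\sum k_t$. Since $EZ=1$ and $\Pi^j=E[\gamma_{T+1}^j(1)|\F_T]$, Lemma~\ref{l1} and Jensen's inequality give
\begin{equation}\label{small}
E(Z-1)^2\le C\delta^2,\qquad E|\Pi|^2\le C\delta^2,\qquad E|a_t|^2\le C\delta^2k_t^2 .
\end{equation}
Reveal the particles one at a time. Rosenthal's inequality \cite[Theorem 2.12]{HH} bounds the fourth moment of a martingale by a constant times the second moment of its predictable variation plus the sum of the fourth moments of its increments. Apply it to each $M_t^j-M_s^j$ and sum over $j$. Using (\ref{small}) and (\ref{la}),
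\begin{equation}\label{four}
E\sum_j(M_t^j)^4\le CE\Big|\sum_{u>s}a_u\Big|^2+\frac Cm\sum_{u\ge s}E[Z_u^3\gamma_u(f_u^4)]\le C\delta^2K^2 .
\end{equation}
By (\ref{hoef}), (\ref{small}), (\ref{four}) and the Cauchy--Schwarz inequality, $ER_t^2\le C\delta^2Kk_t$. Solving (\ref{rec}), with $R_s=0$, gives
\[
|M_T|^2=\sum_{t=s}^T\theta^{T-t}\big[Z_t\gamma_t(f_t^2)+R_t\big].
\]
The $R_t$ are orthogonal, $\|Z_t\gamma_t(f_t^2)-\mu_t(f_t^2)\|_2\le C\delta k_t$ by (\ref{lc}), and $1-\theta^{T-t}\le\delta^2$. Hence
\begin{equation}\label{key}
\big\||M_T|^2-\sigma_{s,T}^2\big\|_2\le C\delta K .
\end{equation}

Next, $S_t-S_{t-1}=\sum_i\xi_{t,i}$, where the variables $\xi_{t,i}=m^{-1/2}Z_tf_t(\bX_t^i)-S_{t-1}/m$ are conditionally i.i.d.\ and centered. Their total conditional variance is
\[
V_t=E[Z_t\gamma_t(f_t^2)|\F_{t-1}]-S_{t-1}^2/m .
\]
By (\ref{la}), $ES_t^2\le C\sigma_T^2$. By (\ref{lc}), (\ref{la}) and $\mu_t(|f_t|^3)\le\sigma_Tk_t$,
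\begin{equation}\label{lind0}
\sum_tE|V_t-\mu_t(f_t^2)|\le C\delta K,\qquad\sum_{t,i}E|\xi_{t,i}|^3\le C\sigma_TK/\sqrt m .
\end{equation}

To prove (i), scale $\psi$ so that $K=1$. Each of $||M_T|^2-\sigma_{s,T}^2|$, $|S||\Pi|$ and $|Z-1|$ has expectation at most $C\delta$. When all three are at most $1/2$, (\ref{rep}) shows that $|\hat\sigma_{s,T}^2-\sigma_{s,T}^2|$ is at most $C$ times their sum. Otherwise their sum exceeds $1/2$. This proves (i).

For (ii), scale $\psi$ so that $\sigma_T=1$. Following Lindeberg, replace the $\xi_{t,i}$ one at a time by independent $N(0,\mu_t(f_t^2)/m)$ variables. Taylor's formula and (\ref{lind0}) show that, for $n\le T$ and $\mathcal N_n\sim N(0,\sum_{t\le n}\mu_t(f_t^2))$,
\begin{equation}\label{lind}
|E\phi(S_n)-E\phi(\mathcal N_n)|\le C\kappa\delta\big(\|\phi''\|_\infty+\|\phi'''\|_\infty\big).
\end{equation}
Smoothing an indicator over a width $\varepsilon\le1$ gives $d(S)\le C(\varepsilon+\kappa\delta\varepsilon^{-3})$, so $d(S)\le C(\kappa\delta)^{1/4}$. The two statistics in (ii) are $S/Z$ and $S/(Z\hat\sigma_T)$. By (\ref{small}) and (\ref{main}), each denominator is within $\varepsilon\le1/2$ of $1$ outside an event of probability $C\kappa\delta/\varepsilon$. Dividing by it therefore adds at most $C(\varepsilon+\kappa\delta/\varepsilon)$ to $d(S)$, and (ii) follows. \qed

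\subsection{Proof of Theorem \ref{t2}(iii)}

We use the inequality of Chen and Shao \cite[Theorem 2.1]{CS}. Let $\xi_i$ be centered functions of independent variables $\eta_i$, with $\sum E\xi_i^2=1$. Let $\Delta$ and $\Delta^{(i)}$ be functions of the $\eta$'s such that $\Delta^{(i)}$ does not involve $\eta_i$. Then
\begin{equation}\label{cs}
d\Big(\sum\xi_i+\Delta\Big)\le6.1\sum E|\xi_i|^3+E\Big|\Delta\sum\xi_i\Big|+\sum E|\xi_i(\Delta-\Delta^{(i)})| .
\end{equation}

Take $s=1$, $\sigma_T=1$ and $\delta\le1$, and let constants depend on $\kappa_*$. Then $K\le\kappa_*$ and $\tau^2:=\mu_T(f_T^2)\ge1/\kappa_*$. Since $|\xi_{t,i}|\le2Z_t\|f_t\|_\infty/\sqrt m$, Burkholder's inequality \cite[Theorem 2.10]{HH} and (\ref{la}) give $\|S_t\|_8^2\le C\sum_u\|f_u\|_\infty^2\|Z_u\|_8^2\le C$. Thus
\[
\Theta=1+|S|+|S_{T-1}|+Z_T+Z\qquad\text{satisfies}\qquad E\Theta^8\le C .
\]
Abbreviate $M=M_T$, $\zeta_i=\zeta_{T,i}$ and $\xi_i=\xi_{T,i}$, and let $z_i=Z_Tw_T(\bX_T^i)/m$. Define
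\[
\bar\Pi=\frac\Pi{Z\vee\frac12},\qquad\Lambda=|M-S\bar\Pi|,\qquad\chi(y)=\frac1{y\vee\frac12}-1,\qquad\Delta=S\chi(\Lambda).
\]
We have $|\chi(\Lambda)|\le2|\Lambda-1|\le2||M|^2-1|+4|S||\Pi|$. By (\ref{rep}), $W_T=S+\Delta$ unless $Z<1/2$ or $\Lambda<1/2$, and this event has probability at most $C\delta$.

A superscript $(i)$ will mean that the term of particle $\bX_T^i$ has been deleted from the sums $M$, $S$, $\Pi$ and $Z$. Then $|S-S^{(i)}|=|\zeta_i|$, $|\bar\Pi-\bar\Pi^{(i)}|\le4z_i$, and both $|\bar\Pi|$ and $|\bar\Pi^{(i)}|$ are at most $2|\Pi|$. Also
\[
M-S\bar\Pi=\big(M^{(i)}-S^{(i)}\bar\Pi^{(i)}+\zeta_i\big)-(S-S^{(i)})\bar\Pi-S^{(i)}(\bar\Pi-\bar\Pi^{(i)}).
\]
The function $\chi$ is $4$-Lipschitz both in $y$ and in $y^2$. Use the first property to remove the last two terms, and the second to remove $\zeta_i$. This gives
\[
|\chi(\Lambda)-\chi(\Lambda^{(i)})|\le C\big\{|\langle M^{(i)},\zeta_i\rangle|+|\zeta_i|^2+(1+|S^{(i)}|)(|\zeta_i||\Pi|+z_i)\big\}.
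\]
Now $|\xi_i|+|\zeta_i|\le C\Theta/\sqrt m$, $|S^{(i)}|\le C\Theta$ and $\sum z_i\le\Theta$. Therefore
\begin{equation}\label{loo}
\Big|\Delta\sum\xi_i\Big|+\sum|\xi_i(\Delta-\Delta^{(i)})|\le C\Theta^4\Big\{\big||M|^2-1\big|+|\Pi|+\frac1{\sqrt m}+\frac1{\sqrt m}\sum_i|\langle M^{(i)},\zeta_i\rangle|\Big\}.
\end{equation}
The last sum vanishes if $T=1$. If $T>1$, then $M^{(i)}$ and $\zeta_i$ are conditionally independent, and
\[
mE\langle M^{(i)},\zeta_i\rangle^2=E\sum_j(M^{(i),j})^2a_T^j\le C\delta^2
\]
by (\ref{small}), (\ref{four}) and $E|\zeta_i|^4\le C/m^2$. So each term in braces in (\ref{loo}) has $L^2$ norm at most $C\delta$, and the left side has expectation at most $C\delta$.

By (\ref{lind0}), $E|V_T-\tau^2|\le C\delta$. On the event $\{V_T\ge\tau^2/2\}$, apply (\ref{cs}) conditionally on $\F_{T-1}$ to $\xi_i/\sqrt{V_T}$ and $\Delta/\sqrt{V_T}$. Replacing $V_T$ by $\tau^2$ inside $\Phi$ costs at most $C|V_T-\tau^2|$. We obtain
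\[
\sup_x\big|P(W_T\le x)-E\Phi\big((x-S_{T-1})/\tau\big)\big|\le C\delta .
\]
Finally apply (\ref{lind}) with $n=T-1$ and $\phi(y)=\Phi((x-y)/\tau)$, for which $E\phi(\mathcal N_{T-1})=\Phi(x)$. \qed

\subsection{Proof of Theorem \ref{t3} and sharpness of (\ref{main})}

Assume without loss of generality that $\tau\le1$, and take $s=1$. Let $n=\lfloor\tau m/3\rfloor$ and $u=2n+1$. For large $m$ we have $n\ge\tau m/4$ and $u\le T\wedge m$. A common ancestor at stage $u$ remains one later, so we may stop the filter at $u$. Constants now depend on $B$ and $\tau$. We first find a large family at stage $n$, and then show that it can take over at bounded cost in relative entropy.

Let $G_t^j=\gamma_t^j(h_{t,u})$. No particle belongs to two families, so $E[G_t^jG_t^k|\F_{t-1}]=\theta G_{t-1}^jG_{t-1}^k$ for $j\ne k$ and $t>1$. This gives $E\sum_{j\ne k}G_n^jG_n^k=\theta^n$, an identity found in \cite{LW}. The sum $G=\sum_jG_n^j$ has $EG=1$, and $EG^4\le C$ by (\ref{la}). With $2y=1-e^{-\tau/4}$ and $G^*=\max_jG_n^j$,
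\[
2y\le EG^2-\theta^n=E\sum_j(G_n^j)^2\le E[G^*G]\le y+(EG^4)^{1/2}P(G^*>y)^{1/2}.
\]
Hence $P(G^*>y)\ge c$. Since $EZ_n=1$, the event $\{G^*>y,\ Z_n\le C\}$ has probability at least $c/2$ for $C$ large. Condition on $\F_n$ in this event, and let $J$ be a family with $G_n^J=G^*$.

Define a second law $\tilde P$ for stages $n+1,\ldots,u$. At the resampling step $t\ge n$, multiply the weights of all particles outside $J$ by
\[
1-\varepsilon_t=\Big(\frac{u-t-1}{u-t}\Big)^2 .
\]
Form $\tilde\gamma_t$ and $\tilde\gamma_t^J$ with these modified weights, and let $\tilde\gamma_t^\circ=\tilde\gamma_t-\tilde\gamma_t^J$. Let $\varsigma$ be the first $t\le u$ at which $\tilde G_t:=\tilde\gamma_t^J(h_{t,u})<y/2$, with $\varsigma=\infty$ if there is none. From stage $\varsigma$ on, the weights are left unmodified. Under $\tilde P$, identity (\ref{mart}) holds for $\tilde\gamma^J$. On $\{t<\varsigma\}$ the step from $t$ to $t+1$ satisfies it for $\tilde\gamma^\circ$ with the extra factor $1-\varepsilon_t$.

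In particular, $\tilde G_t$ is a $\tilde P$-martingale. The modified weights are no larger than the original ones, so for $t<k\le u$,
\[
\tilde E[\tilde\gamma_{t+1}(h_{t+1,k})^2|\F_t]\le\tilde\gamma_t(h_{t,k})^2+(B/m)\,\tilde\gamma_t(h_{t,t+1})\,\tilde\gamma_t(h_{t,k}).
\]
Thus $\max_k\tilde E\tilde\gamma_t(h_{t,k})^2$ grows by a factor of at most $1+B/m$ per step, and $\tilde E\tilde G_u^2\le e^B(BZ_n)^2\le C$. Optional stopping gives $y\le y/2+\tilde E[\tilde G_u;\varsigma=\infty]$, whence $\tilde P(\varsigma=\infty)\ge c$. Since $\varepsilon_{u-1}=1$, on this event every particle at stage $u$ belongs to $J$.

It remains to compare $\tilde P$ with $P$. At a step $t<\varsigma$, let $\pi$ be the share of the unmodified weight that lies outside $J$. The law of an offspring changes only in that its parent lies outside $J$ with probability $(1-\varepsilon_t)\pi/(1-\varepsilon_t\pi)$ instead of $\pi$. Its relative entropy is at most the $\chi^2$ divergence, which is
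\[
\frac{\varepsilon_t^2\pi(1-\pi)}{(1-\varepsilon_t\pi)^2}\le\frac{\varepsilon_t^2\pi}{1-\pi}=\varepsilon_t^2\frac{\tilde\gamma_t^\circ(w_t)}{\tilde\gamma_t^J(w_t)}\le\frac{2B}y\,\varepsilon_t^2\,\tilde\gamma_t^\circ(w_t).
\]
The last step uses $h_{t,u}\le Bw_t$ and $\tilde G_t\ge y/2$. Moreover $\varepsilon_t\le2/(u-t)$, and
\[
\tilde E[\tilde\gamma_t^\circ(w_t);t<\varsigma]\le\gamma_n(h_{n,t+1})\prod_{k=n}^{t-1}(1-\varepsilon_k)\le BZ_n\Big(\frac{u-t}{n+1}\Big)^2 .
\]
Summing over $m$ offspring and $n+1$ steps, the relative entropy $H$ of $\tilde P$ with respect to $P(\cdot|\F_n)$ is at most $Cm/(n+1)\le C$. For any event $\mathcal A$ we have $H\ge\tilde P(\mathcal A)\log(1/P(\mathcal A|\F_n))-\log2$. Applied to the event that only $J$ survives, this gives $P(\mathcal A|\F_n)\ge c$. \qed

\begin{example}\label{e1}
Let the $X_t$ be i.i.d.\ standard normal, let the weights be constant, and let $\psi=x_T$. Then $\sigma_T^2=1$, $\kappa=\sqrt3$ and $v=T$. We show that
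\[
E\min\{1,|\hat\sigma_T^2-1|\}\ge c\min\{1,\sqrt{T/m}\}\qquad\text{for all }m,T.
\]
Here $\Pi$ is the vector of family proportions; let $\beta_r=\sum_j(\Pi^j)^r$. Given the genealogy, $\hat\sigma_T^2$ is the squared norm of a centered Gaussian vector with covariance $\operatorname{diag}(\Pi)-\Pi\Pi'$. Since $\beta_3\le\beta_2^{3/2}$, the conditional second moment of $\hat\sigma_T^2-1$ is
\[
2\beta_2-4\beta_3+3\beta_2^2\ge\tfrac23\beta_2 .
\]
A quadratic polynomial in Gaussian variables has $L^4$ norm at most three times its $L^2$ norm. The Paley--Zygmund inequality therefore gives $E\min\{1,|\hat\sigma_T^2-1|\}\ge cE\sqrt{\beta_2}$.

We have $E\beta_2=1-\theta^T$, which settles the case $T>m$. Next, $E\beta_2^2$ is at most the probability that four lineages, sampled with replacement, are reduced to at most two within $T$ rounds of uniform choices. One round loses at least one lineage with probability at most $6/m$, and at least two with probability at most $7/m^2$. So $E\beta_2^2\le43(T/m)^2$. For $T\le m$, H\"older's inequality gives $E\sqrt{\beta_2}\ge(E\beta_2)^{3/2}(E\beta_2^2)^{-1/2}\ge c\sqrt{T/m}$.
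\end{example}

\section{Restarted filters and proofs of Theorems \ref{t4} and \ref{t5}}

We work in the setting of Section~2.2, where all relevant functions depend only on the current state. Given $\F_{s-1}$, the states at stage $s>1$ are i.i.d.\ with law $\nu=\hat\pi_{s-1}p$. From then on the algorithm is a particle filter for the model started from $\nu$, and Theorem~\ref{t2} applies to it conditionally. What we need is a comparison of this restarted model with the original one.

\subsection{Stability of the restarted model}

Under (M), let $D$ be the whole state space. Under (C1)--(C3), fix a ball $D$ such that $p_1(D)>0$ and $\psi$ is not a.e.\ constant on $D$. Let
\[
\Q_{t,u}F(x)=E[\ell_t(X_t)\cdots\ell_{u-1}(X_{u-1})F(X_u)|X_t=x],
\]
the expectation being over the state chain. For a law $\nu$ at stage $s$, put $\nu_t=\nu\Q_{s,t}/\nu(\Q_{s,t}1)$.

A \emph{slow function} is a nondecreasing random function $\Gamma(n)\ge1$, $n\ge0$, obtained by applying a fixed map to the shifted data $(Y_{T+k})_{k\in\mathbb Z}$, such that $n^{-1}\log\Gamma(n)\to0$ almost surely. Its law does not depend on $T$. Sums and products of slow functions are slow, and $\Gamma$ may change from line to line. Under (M), $\Gamma$ always stands for a constant. The next lemma is proved in the Appendix.

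\begin{lemma}\label{l2}
There is $\rho\in(0,1)$ such that for each $\omega>0$ some slow function $\Gamma$ has the following properties. If $\nu(D)\ge\omega$, $s\le t\le T$ and $t\le u\le T+1$, then
\begin{align}
\frac1{\nu_t(D)}+\frac{\|\Q_{t,u}1\|_\infty}{\nu_t(\Q_{t,u}1)}&\le\Gamma(T-t),\label{sa}\\
\frac{\|\Q_{t,u}F\|_\infty}{\nu_t(\Q_{t,u}1)}&\le\Gamma(T-t)\rho^{u-t}\|F\|_\infty\qquad\text{whenever }\nu_u(F)=0.\label{sb}
\end{align}
\end{lemma}

A superscript $\nu$ marks the quantities $\psi_T$, (\ref{var}) and (\ref{par}) of the model started from $\nu$ at stage $s$.

\begin{lemma}\label{l3}
There is $\rho\in(0,1)$ with the following property. For each $\omega\in(0,p_1(D)]$ there exist a slow function $\Gamma$ and a finite random variable $\Xi\ge1$, whose law does not depend on $T$ and which is constant under {\rm(M)}, such that
\begin{gather*}
v^\nu\le(L+1)\Gamma(L),\qquad\sum_t\|f_t^\nu\|_\infty^2\le\Xi,\qquad\nu_T\big((f_T^\nu)^2\big)\ge\Xi^{-1},\qquad\Xi^{-1}\le\sigma_T^2\le\Xi,\\
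|\psi_T^\nu-\psi_T|\le\Xi\rho^L,\qquad\big|(\sigma^\nu_{(T-\lambda)\vee1,T})^2-\sigma_T^2\big|\le\Xi\rho^\lambda .
\end{gather*}
Here $T\ge2$, $1\le\lambda\le L$ and $s=(T-L)\vee1$. The law $\nu$ is $p_1$ if $s=1$, and otherwise any law with $\nu(D)\ge\omega$.
\end{lemma}

\begin{proof}
Let $\rho$ be as in Lemma~\ref{l2} for now. The normalized kernel of the restarted model is $\Q_{t,u}/\nu_t(\Q_{t,u}1)$, so (\ref{sa}) gives $B_t^\nu\le\Gamma(T-t)$ and $1/\nu_T(\ell_T)\le\Gamma(0)$. Since $f_T^\nu=\ell_T(\psi-\psi_T^\nu)/\nu_T(\ell_T)$ and $\|\ell_T\psi\|_\infty<\infty$, we have $\|f_T^\nu\|_\infty\le\Gamma(0)$. By (\ref{sb}),
\begin{equation}\label{decay}
\|f_t^\nu\|_\infty\le\Gamma(T-t)\rho^{T-t}.
\end{equation}
On $D$, the density of $\nu_T$ is at least $\nu_{T-1}(D)\inf_D\ell_{T-1}\inf_{D\times D}p$, and $|f_T^\nu|\ge|\psi-\psi_T^\nu|\inf_D\ell_T$. As $\inf_a\int_D(\psi-a)^2d\nu_X>0$, this gives $\nu_T((f_T^\nu)^2)\ge1/\Gamma(1)$. These bounds also apply to the original model, which starts from $p_1$. They prove the first line of the lemma, and the whole lemma when $s=1$.

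Let $s=T-L>1$, and regard $\mu_t$ as a law of $X_t$. Apply (\ref{sb}) to the flow $\mu_t$ and (\ref{sa}) to $\nu$. For $s\le t\le T$ and bounded $F$,
\begin{equation}\label{forget}
|\nu_t(F)-\mu_t(F)|=\frac{|\nu(\Q_{s,t}[F-\mu_t(F)])|}{\nu(\Q_{s,t}1)}\le\Gamma(L)\rho^{t-s}\|F\|_\infty .
\end{equation}
Let $H=h_{t,T+1}$ and $G=Q_{t,T}(w_T\psi)$, both taken in the original model. By (\ref{sa}), each of $\|H\|_\infty$, $\|G\|_\infty$ and $1/\nu_t(H)$ is at most $\Gamma(L)$. Moreover
\[
\psi_T^\nu=\nu_t(G)/\nu_t(H),\qquad f_t^\nu=(G-\psi_T^\nu H)/\nu_t(H),
\]
and the same formulas with $\mu_t$ give $\psi_T$ and $f_t$. For $t\ge T-L/2$, (\ref{forget}) therefore bounds both $|\psi_T^\nu-\psi_T|$ and $|\nu_t((f_t^\nu)^2)-\mu_t(f_t^2)|$ by $\Gamma(L)\rho^{L/2}$. By (\ref{decay}), in either model the terms with $T-t>\lambda\wedge(L/2)$ sum to at most $\sum_{n>\lambda/2}\Gamma(n)^2\rho^{2n}$. Since $\sup_n\Gamma(n)\rho^{n/4}<\infty$ for every slow function, the second line follows with $\rho$ replaced by $\rho^{1/4}$.
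\end{proof}

\subsection{Proofs of Theorems \ref{t4} and \ref{t5}}

Take $\rho$ from Lemma~\ref{l3}, let $A=1/\log(1/\rho)$, and put
\[
L=\lambda\vee\lceil A\log m\rceil,\qquad s=(T-L)\vee1,\qquad\delta_L=\sqrt{(L+1)\Gamma(L)/m}.
\]
Then $\rho^L\le1/m$. Let $\nu=\hat\pi_{s-1}p$, or $\nu=p_1$ if $s=1$. Write $E'$ and $d'$ for expectation and distance conditional on the data and $\F_{s-1}$. On the event $\{\nu(D)\ge\omega\}$, Lemma~\ref{l3} gives $K^\nu\le\Xi$ and $\kappa^\nu\le\Xi^2$. Theorem~\ref{t2}(i) and (ii) then yield
\begin{align}
E'\min\big\{1,|\hat\sigma_T^2[\lambda]/\sigma_T^2-1|\big\}&\le C\Xi^2(\delta_L+\rho^\lambda),\label{ra}\\
d'\big(\sqrt m(\hat\psi_T-\psi_T)/\sigma_T\big)&\le C(\Xi^2\delta_L)^{1/4}.\label{rb}
\end{align}
In (\ref{rb}) we used that passing from $\psi_T^\nu,\sigma_T^\nu$ to $\psi_T,\sigma_T$ shifts the statistic by at most $\Xi^{3/2}m^{-1/2}$ and changes its scale by a relative amount of at most $\Xi^2/m$.

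\begin{proof}[Proof of Theorem \ref{t4}]
Here $\nu(D)=1$ and $\delta_L\le C\sqrt{L/m}$. If $\lambda\ge(A/4)\log m$, then $L\le C\lambda$. Otherwise $\sqrt{L/m}\le Cm^{-1/4}\le C\rho^\lambda$. So (\ref{ra}) gives (\ref{m1}).

If $\lambda\ge A\log m$, then $L=\lambda$, and $\hat\sigma_T^2[\lambda]$ is the Chan--Lai estimate of the restarted filter. Theorem~\ref{t2}(iii) applies with $\kappa_*=\Xi^2$. The resulting statistic differs from $W_T[\lambda]$ by at most $Cm^{-1/2}$ unless $\hat\sigma_T[\lambda]<\sigma_T/2$. By (\ref{m1}), this event has probability at most $C\sqrt{\lambda/m}$. This proves (\ref{m2}).

If $\lambda_m\to\infty$ and $\lambda_m/m\to0$, then (\ref{ra}), (\ref{rb}) and Slutsky's argument give (\ref{valid}). If $\lambda_m\ge\tau m$ along a subsequence, take $T=\lambda_m+1$. The $B_t$ are bounded by (\ref{sa}), so Theorem~\ref{t3} shows that both parts of (\ref{valid}) fail.
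\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
Assume (\ref{tight}) and fix $\varepsilon'>0$. Choose $R$ so that the $\limsup$ in (\ref{tight}) is below $\varepsilon'$, and put $\omega=p_1(D)\wedge\frac12\inf_{|x|\le R}p(x,D)>0$. For all large $m$ and every $T$, we then have $P(\nu(D)<\omega)\le\varepsilon'$. Since $L=O(\log m)$ and $\Gamma$ is slow, there is a constant $\Xi_0$ such that, for all large $m$ and every $T$,
\[
P\big(\Xi>\Xi_0\ \text{ or }\ \delta_L>m^{-1/2+\varepsilon'}\big)\le\varepsilon' .
\]
Outside these two events, (\ref{ra}) and (\ref{rb}) have deterministic bounds that tend to zero. Since $\varepsilon'$ is arbitrary, (\ref{valid}) follows. If $\lambda_m\ge A\log m$, the bound in (\ref{ra}) is $O(m^{-1/2+\varepsilon'})$, and Markov's inequality gives the last assertion.

Conversely, suppose (\ref{valid}) holds when $\psi$ is the indicator of $\{|x|\le R\}$, for each $R$. Since $\sigma_T^2\le\Xi$, we get $\hat\psi_T-\psi_T\pto0$ uniformly in $T\ge2$. For $T=1$ this is the law of large numbers. By (\ref{sa}) with a fixed ball $D$,
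\[
1-\psi_T\le\Gamma(0)\sup_{|x|>R}\ell_T(x).
\]
The law of the right side does not depend on $T$, and it tends to zero as $R\to\infty$. Hence (\ref{tight}) holds.
\end{proof}

\subsection{Examples and assumption (\ref{tight})}

The following criterion is in the spirit of the tightness conditions of van Handel \cite{vH}.

\begin{lemma}\label{l4}
Let $U_t=U(Y_t,\cdot)\ge0$ tend to infinity as $|x|\to\infty$, and let $\ell_t$ be a nonincreasing function of $U_t$. Suppose that $p_1(U_1)<\infty$ and $pU_{t+1}\le aU_t+b_t$ almost surely, where $0\le a<1$ and $b_t\ge0$ is stationary with $E\log^+b_1<\infty$. Then (\ref{tight}) holds.
\end{lemma}

\begin{proof}
By Chebyshev's association inequality, $\hat\pi_t(U_t)$ is at most the unweighted average of $U_t$ over generation $t$. Given the data and $\F_t$, the mean of $\hat\pi_{t+1}(U_{t+1})$ is thus at most $a\hat\pi_t(U_t)+b_t$. Given the data alone, the mean of $\hat\pi_t(U_t)$ is at most $p_1(U_1)+\sum_{k\ge0}a^kb_{t-1-k}$. The series is finite and stationary, so $\hat\pi_t(U_t)$ is bounded in probability uniformly in $m$ and $t$. Finally, $\hat\pi_t\{|x|>R\}\le\hat\pi_t(U_t)/\inf_{|x|>R}U_t(x)$.
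\end{proof}

\begin{example}
In the following models $p_1$ is Gaussian, the noises $\eta_t,\eta_t'$ are independent standard normal, $b>0$, and the data are any stationary ergodic sequence with the stated moments. In both, Theorem~\ref{t5} applies with $\psi$ a coordinate of $X_T$.

(a) Let $X_t=F(X_{t-1})+b\eta_t$ and $Y_t=X_t+\eta_t'$ in $\mathbb R^d$, where $F$ is continuous and $|F(x)|\le a|x|+C$ with $a<1$. If $E|Y_1|^2<\infty$, then (C1)--(C3) hold. Lemma~\ref{l4} applies with $U_t(x)=|x-Y_t|$ and $b_t=C'+|Y_t|+|Y_{t+1}|$.

(b) In the stochastic volatility model, $X_t=aX_{t-1}+b\eta_t$ with $0\le a<1$, and $Y_t=e^{X_t/2}\eta_t'$. Here $\ell_t=e^{-U_t/2}$, where $U_t(x)=x-\log Y_t^2+Y_t^2e^{-x}-1$. If $E[Y_1^2+|\log Y_1^2|]<\infty$, then (C1)--(C3) hold. We have
\[
pU_{t+1}(x)=ax-\log Y_{t+1}^2-1+e^{b^2/2}Y_{t+1}^2e^{-ax}.
\]
Young's inequality applied to the last term gives the hypothesis of Lemma~\ref{l4}, with
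\[
b_t=|a\log Y_t^2-\log Y_{t+1}^2|+\big(e^{b^2/2}Y_{t+1}^2|Y_t|^{-2a}\big)^{1/(1-a)}.
\]
\end{example}

Some condition beyond (C1) and (C2) is needed; compare the divergence result of \cite{CDM}. In model (a), take $d=b=1$, $F(x)=2x$ and $Y_t\equiv0$. From any configuration, the following event has probability bounded below by a positive function of $m$: all particles of the next generation have modulus at least $3$, and for every $k\ge1$ all noises drawn $k$ stages after that have modulus at most $k$. On this event $\min_i|X_t^i|\to\infty$. By L\'evy's zero--one law the particles escape almost surely, for every $m$, and (\ref{tight}) fails.

\section{Discussion and concluding remarks}

The scale $T\asymp m$ is known from other questions. B\'erard, Del Moral and Doucet \cite{BDD} obtain a lognormal limit for $Z$ on this scale, and under mixing conditions the genealogy of a finite sample of particles converges on it to Kingman's coalescent \cite{KJJS}. Theorem~\ref{t3} concerns the whole population and uses no mixing. For fixed $T$, a Berry--Esseen theorem with a nonrandom normalization is due to Del Moral and Tindel \cite{DT}. Theorem~\ref{t2}(iii) gives the order $m^{-1/2}$ for the studentized statistic and tracks the dependence on $T$.

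On noncompact spaces, Douc, Moulines and Olsson \cite{DMO} proved that $\sigma_T^2$ is tight in $T$, and van Handel \cite{vH} proved consistency of time averages for tight particle systems. Del Moral and Gerber \cite{DMG} bound the maximal filtering error over $T$ stages, under a compatibility condition on the data, when $m$ grows like $\log T$. Theorem~\ref{t5} treats one stage at a time. In exchange it gives the limiting distribution and a usable standard error, with no relation between $m$ and $T$.

Several questions are left open. We have shown that the rate in (\ref{main}) and the ranges $T=o(m)$ and $\lambda=o(m)$ are sharp. We make no such claim for the exponent $1/4$ in Theorem~\ref{t2}(ii), or for the factor $\sqrt{\log m}$ that (\ref{m2}) carries at the best lag. Theorem~\ref{t2} requires $B_t<\infty$, and all our proofs use multinomial resampling. The data-driven lag of \cite{MO} is not covered, although Theorem~\ref{t4} supports the logarithmic growth suggested there. Finally, we have verified (\ref{tight}) only through Lemma~\ref{l4}; tightness under minimal ergodicity assumptions is a problem posed in \cite{vH}.

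\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix: Lemmas \ref{l1} and \ref{l2}}

\begin{proof}[Proof of Lemma \ref{l1}]
Let $\eta_1,\ldots,\eta_m$ be independent, and let $\Sigma=\sum_i\alpha_i(\eta_i)$ with $0\le\alpha_i\le\beta$. If $G\ge0$ depends only on the $\eta_i$ with $i$ in a set $I$ of size at most $n$, then
\begin{equation}\label{dec}
E[G\Sigma^r]\le EG\,\big(E\Sigma+(n+r)\beta\big)^r .
\end{equation}
This follows by induction on $r$. Bound one factor $\Sigma$ by $n\beta+\sum_{i\notin I}\alpha_i$, and note that $G\alpha_i$ depends on at most $n+1$ variables and has mean $EG\,E\alpha_i$.

For $\F_k$-measurable $G\ge0$, define
\[
N_{k,r}(G)=\max_{k\le u\le T+1}E[G\gamma_k(h_{k,u})^r],\qquad N_{0,r}(G)=G .
\]
Suppose that, given $\F_{k-1}$, $G$ is a sum of nonnegative terms, each depending on at most two members of generation $k$. Apply (\ref{dec}) conditionally to each term, with $\beta=B_kZ_k/m$ and $B_{T+1}=1$:
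\[
E[G\gamma_k(h_{k,u})^r|\F_{k-1}]\le E[G|\F_{k-1}]\,\big(\gamma_{k-1}(h_{k-1,u})+(r+2)B_kZ_k/m\big)^r .
\]
Since $Z_k=\gamma_{k-1}(h_{k-1,k})$, Minkowski's inequality gives
\begin{equation}\label{step}
N_{k,r}(G)\le e^{r(r+2)B_k/m}N_{k-1,r}\big(E[G|\F_{k-1}]\big).
\end{equation}
Put $F_k=Q_{k,t}F$. Iterating (\ref{step}) with $G=1$ and with $G=\gamma_k(F_k)$ gives, for $k\le t$,
\begin{equation}\label{first}
N_{k,r}(1)\le e^{C\delta^2},\qquad N_{k,r}(\gamma_k(F_k))\le C\mu_t(F).
\end{equation}
This proves (\ref{la}).

Next let $G_k=\gamma_k(F_k)^2$, with $G_0=\mu_t(F)^2$. Alternatively, take $s=1$ and let $G_k=\sum_j\gamma_k^j(F_k)^2$, with $G_0=0$. The Cauchy--Schwarz inequality gives $F_k^2\le B_kQ_{k,t}(F^2)$. Separating the diagonal terms, we get in both cases
\[
E[G_k|\F_{k-1}]\le G_{k-1}+m^{-1}B_kZ_k\,\gamma_{k-1}\big(Q_{k-1,t}(F^2)\big).
\]
By H\"older's inequality, $N_{k-1,r}(Z_kG)\le N_{k-1,r+1}(G)$. So (\ref{step}) and (\ref{first}) yield
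\[
N_{k,r}(G_k)\le e^{CB_k/m}\big[N_{k-1,r}(G_{k-1})+Cm^{-1}B_k\mu_t(F^2)\big],
\]
and therefore
\begin{equation}\label{second}
E[Z_t^rG_t]\le e^{C\delta^2}G_0+C\delta^2\mu_t(F^2).
\end{equation}
This proves (\ref{lb}) for $s=1$. The families defined at a later stage $s$ refine those defined at stage $1$, and $F\ge0$, so (\ref{lb}) holds for all $s$.

Finally, dropping the diagonal terms gives
\[
E[\gamma_k(h_{k,t})\gamma_k(F_k)|\F_{k-1}]\ge\theta\,\gamma_{k-1}(h_{k-1,t})\gamma_{k-1}(F_{k-1}).
\]
Hence $E[Z_t\gamma_t(F)]\ge\theta^t\mu_t(F)\ge(1-2\delta^2)\mu_t(F)$. Expand the square in (\ref{lc}), and use this bound together with (\ref{second}) for $G_t=\gamma_t(F)^2$ and $r=2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
We give the proof under (C1) and (C2), and indicate at the end the simplifications under (M). Let
\[
d_k=\inf_{x\in D}p(x,D)\cdot\inf_D\ell_k\in(0,1],\qquad\chi=E\log(1/d_1)<\infty,\qquad\eta=e^{-8\chi-8}.
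\]
For a ball $D'\supset D$, put $e_k=\eta\vee\sup_{x\notin D'}\ell_k(x)$. By dominated convergence we can choose $D'$ so that $E\log(e_1/\eta)<1$. The stationary sequences
\[
r_k=e_k/d_k,\qquad r_k'=\eta^{1/4}e_k/(\eta d_k^2)
\]
then have integrable logarithms with negative means. By the ergodic theorem there exist $\rho<1$ and a slow function $\Gamma$ such that, for $T-n\le t\le u\le T+1$,
\begin{equation}\label{erg}
\prod_{k=t}^{u-1}r_k+\prod_{k=t}^{u-1}r_k'\le\Gamma(n)\rho^{u-t},\qquad 1/d_t\le\Gamma(n).
\end{equation}
Also $\sum_{k\ge0}\rho^k\Gamma(n+k)$ is slow in $n$. Let $\bar p=\sup p$ and $\underline p=\inf_{D'\times D'}p>0$.

Write $1/\nu_{k+1}(D)=\nu_k(\ell_k)/\nu_k(\ell_k\,p(\cdot,D))$, and split the numerator between $D'$ and its complement. This gives
\[
\frac1{\nu_{k+1}(D)}\le\frac1{\inf_{x\in D'}p(x,D)}+\frac{r_k}{\nu_k(D)} .
\]
Iterating from $s$ and using (\ref{erg}), we get $1/\nu_t(D)\le\Gamma(T-t)$.

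The remaining claims are trivial for $u=t$, so let $u>t$. For $t<k\le u$ put $J_k=p\Q_{k,u}1$ and $\underline J_k=\inf_DJ_k$. Then $J_u=1$, $J_k=p(\ell_kJ_{k+1})$ and $\underline J_k\ge d_k\underline J_{k+1}$. Split the integral defining $J_k$ in the same way. The part over $D'$ is at most $(\bar p/\underline p)\underline J_k$, and the rest is at most $e_k\|J_{k+1}\|_\infty$. Thus $\beta_k=\|J_k\|_\infty/\underline J_k$ satisfies
\[
\beta_k\le\bar p/\underline p+r_k\beta_{k+1},\qquad\beta_u=1,
\]
and $\beta_{t+1}\le\Gamma(T-t)$ by (\ref{erg}). Since $\Q_{t,u}1=\ell_tJ_{t+1}$,
\begin{equation}\label{den}
\nu_t(\Q_{t,u}1)\ge\nu_t(D)\,d_t\,\underline J_{t+1}\ge\underline J_{t+1}/\Gamma(T-t).
\end{equation}
This proves (\ref{sa}).

For (\ref{sb}) we use the pair argument of Douc, Fort, Moulines and Priouret \cite{DFMP}. Put $I_k=p\Q_{k,u}F$ and $\Delta_k(x,x')=I_k(x)J_k(x')-I_k(x')J_k(x)$. Then $|\Delta_u|\le2\|F\|_\infty$, and
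\[
\Delta_k(x,x')=\iint p(x,y)p(x',y')\ell_k(y)\ell_k(y')\Delta_{k+1}(y,y')\,dy\,dy' .
\]
Because $\Delta_{k+1}$ is antisymmetric, we may subtract $\underline p^2\mathbf 1\{y,y'\in D'\}$ from $p(x,y)p(x',y')$ without changing the integral. We do so when $x,x'\in D'$. With $\rho_0=1-\underline p^2/(2\bar p^2)$, iteration gives
\[
|\Delta_{t+1}(x,x')|\le2\|F\|_\infty E\Big[\rho_0^{N}\prod_{k=t+1}^{u-1}\ell_k(X_k)\ell_k(X_k')\Big].
\]
Here $X$ and $X'$ are independent state chains started from $x$ and $x'$ at time $t$, and $N$ counts the $k\in[t+1,u-1]$ for which the pair lies in $D'\times D'$ at both times $k-1$ and $k$.

Let $n=u-t-1$. If the pair lies outside $D'\times D'$ at no more than $n/4$ of the times $t+1,\ldots,u-1$, then $N\ge n/2-1$. Such paths contribute at most $\rho_0^{n/2-1}\beta_{t+1}^2\underline J_{t+1}^2$ to the expectation. On all other paths the product is at most
\[
\eta^{n/4}\prod_k(e_k/\eta)=\prod_kr_k'd_k^2\le\underline J_{t+1}^2\prod_kr_k' .
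\]
After increasing $\rho$ to at least $\sqrt{\rho_0}$, we obtain $\|\Delta_{t+1}\|_\infty\le\Gamma(T-t)\rho^{u-t}\underline J_{t+1}^2\|F\|_\infty$. If $\nu_u(F)=0$, then
\[
\Q_{t,u}F(x)\,\nu_t(\Q_{t,u}1)=\int\ell_t(x)\ell_t(x')\Delta_{t+1}(x,x')\,\nu_t(dx').
\]
Dividing by $\nu_t(\Q_{t,u}1)^2$ and using (\ref{den}) proves (\ref{sb}).

Under (M), take $D'=D$ to be the whole space and integrate with respect to $\nu_X$. Then $\nu_t(D)=1$, $d_k\ge c$, $\beta_k\le c^{-2}$ and $N=n$. The terms involving $r_k$ and $r_k'$ are absent, and the same argument gives the lemma with $\Gamma$ constant.
\end{proof}

\end{document}
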